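\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\p}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Self-similar solutions to the kinetic wave equation]{Existence and optimal bounds for self-similar solutions to the kinetic wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the two kinds of self-similar solutions that have been predicted, after the onset of condensation, for the isotropic kinetic equation of the cubic Schr\"odinger equation in three dimensions. The first has finite energy and spreads like $t^{1/3}$. Every profile of this kind decays exponentially, and its dyadic averages are comparable to the Kolmogorov--Zakharov spectrum $\om^{-7/6}$ as $\om\to0$. The second starts from a power law $\om^{-\nu}$, $1<\nu<3/2$, and carries a Dirac mass that grows like a power of $t$.
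\end{abstract}

\maketitle

\section{Introduction}

The kinetic wave equation models the slow redistribution of mass and energy among weakly interacting random waves. We assume that the spectrum is isotropic and write $f(t,\om)$ for the intensity of the waves with frequency $\om=|k|^2$ at time $t$. For the cubic Schr\"odinger equation in three dimensions, $f$ evolves according to
\begin{equation}\label{kwe}
\partial_tf_1=\mathcal C(f)(\om_1):=\frac1{\sqrt{\om_1}}\iint \Phi\,\big[(f_1+f_2)f_3f_4-(f_3+f_4)f_1f_2\big]\,d\om_3\,d\om_4 .
\end{equation}
Here $f_i=f(t,\om_i)$, $\om_2=\om_3+\om_4-\om_1$ and $\Phi=\min_i\sqrt{(\om_i)_+}$. With $g=\sqrt\om f\,d\om$, the mass $\int dg$ and the energy $\int\om\,dg$ are formally conserved. We refer to \cite{DH} for the derivation of the kinetic description. The same cubic terms appear in Nordheim's equation for a Bose gas.

Measure-valued solutions of \eqref{kwe} exist globally, but bounded solutions can blow up, and mass can reach $\om=0$ in finite time \cite{EV}. This mass, the condensate, may either go on colliding or be absorbed. In the second case the Kolmogorov--Zakharov spectrum $\om^{-7/6}$ is a steady state, which transports mass to the origin at a constant rate.

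Self-similar behavior has been predicted in both cases. If the condensate plays no role in the collisions, a spectrum of finite energy should spread to frequencies of order $t^{1/3}$, that is $|k|\sim t^{1/6}$, with a fixed profile. In the physics literature this is the freely decaying direct cascade, or the ultraviolet non-thermal fixed point \cite{CPG,ZLF}. It has been seen in simulations \cite{ZSKN}, and nearby exponents have been measured in a Bose gas \cite{Gl}. The second prediction concerns the birth of an interacting condensate \cite{LLPR,ST,Sp}. At the blow-up time $t=0$ the spectrum should behave like $\om^{-\nu}$, where numerically $\nu\approx1.23$. It should then continue as a self-similar solution whose condensate grows like $t^{(3-2\nu)/(4\nu-4)}$. A recent account of this scenario is in \cite{EV26}.

We know of no proof that either solution exists. Self-similar solutions have been constructed by Kierkels and Vel\'azquez \cite{KV1,KV2} for a quadratic approximation of \eqref{kwe}, in which only collisions with a dominant condensate of fixed size are kept. For the cubic equation, the spectrum $\om^{-7/6}$ and its stability are studied in \cite{CDG,W}. The existence theory of \cite{EV} comes without uniqueness, so it does not produce self-similar solutions from scale invariant data. In this paper we construct both solutions for the full equation \eqref{kwe}, and we prove bounds that hold for every profile.

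The method comes from the work of Niethammer and Vel\'azquez \cite{NV} on Smoluchowski's coagulation equation. They write the equation for the profile as a flux identity with a nonnegative kernel and keep only collisions between comparable sizes. The average of the profile over a dyadic interval then controls its own square, and is therefore bounded. For \eqref{kwe} the flux changes sign, but its primitive has a nonnegative kernel; this is the convexity property found in \cite{EV,Lu}. There is, however, a new obstacle. The kernel vanishes on the diagonal and every Dirac mass is stationary, so an upper bound for the flux does not exclude tall narrow peaks. We remove them in Lemma \ref{L.average}. In physical terms, a tall peak amplifies all waves below it by stimulated scattering, and no profile can balance this growth.

To state the results we need a weak formulation. For $0\le x\le y\le z$ we put $d=y-x$, $w=x+y-z$ and
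\begin{equation}\label{Delta}
\begin{split}
\Delta_\p(x,y,z)={}&\frac{\p(z+d)+\p(z-d)-2\p(z)}{\sqrt{yz}}\\
&+\sqrt{\frac{w_+}{xyz}}\,\big(\p(z)+\p(w)-\p(x)-\p(y)\big).
\end{split}
\end{equation}
The first term is read as zero if $y=0$, and the second if $w\le0$. Let $\M$ be the set of nonnegative measures $G$ on $[0,\infty)$ with $\int(1+\om)^{-1/2}\,dG<\infty$. Let $\mu_G$ be one third of the image of $G^{\otimes3}$ under the map that arranges a triple in increasing order. Renaming variables, and averaging over the three choices of $\om_3$ among $x,y,z$, we have
\begin{equation}\label{weak}
\begin{split}
\int\p\,\sqrt\om\,\mathcal C(f)\,d\om&=\iiint\Phi f_1f_2f_3\,(\p_3+\p_4-\p_1-\p_2)\,d\om_1\,d\om_2\,d\om_3\\
&=\int\Delta_\p\,d\mu_g=:Q_g(\p)
\end{split}
\end{equation}
whenever the individual terms converge absolutely. As in \cite{EV}, a weak solution is a family $g(t)\in\M$ with $\frac d{dt}\int\p\,dg=Q_g(\p)$. For an interacting condensate this is required for all $\p\in C_c^2([0,\infty))$. For an absorbing origin one requires $g(t,\{0\})=0$ and uses $\p\in C_c^2((0,\infty))$.

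Self-similar solutions have the form
\begin{equation}\label{ansatz}
\int\p\,dg(t)=s^{\kappa-1}\int\p(s\om)\,dG,\qquad s=\big((3-2\kappa)t\big)^{1/(3-2\kappa)},
\end{equation}
with $\kappa<3/2$. Since $s'=s^{2\kappa-2}$, the weak formulation becomes
\begin{equation}\label{profile}
Q_G(\p)=\int\big(\om\p'+(\kappa-1)\p\big)\,dG .
\end{equation}

The energy is constant for $\kappa=0$. We call $G\in\M$ a \emph{finite-energy profile} if $G(\{0\})=0$, if $0<\int\om\,dG<\infty$, and if \eqref{profile} holds with $\kappa=0$ for all $\p\in C_c^2((0,\infty))$. For $G=\sqrt\om\,\phi\,d\om$ this corresponds to
\begin{equation}\label{strong}
f(t,\om)=(3t)^{-5/6}\phi\big(\om(3t)^{-1/3}\big),\qquad -\tfrac52\phi-\om\phi'=\mathcal C(\phi).
\end{equation}
For $1<\nu<3/2$ we call $G\in\M$ a \emph{condensation profile} with exponent $\nu$ if \eqref{profile} holds with $\kappa=5/2-\nu$ for all $\p\in C_c^2([0,\infty))$, and if $g(t)\to\om^{1/2-\nu}d\om$ vaguely on $[0,\infty)$ as $t\to0$.

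Equation \eqref{profile} is invariant under
\begin{equation}\label{scaling}
G\mapsto\lambda^{-1/2}G(\lambda\,\cdot),\qquad\lambda>0,
\end{equation}
which multiplies the energy by $\lambda^{-3/2}$. It therefore suffices to consider unit energy in our first result.

\begin{theorem}\label{T.1}
There exists a finite-energy profile with energy one. Every such profile has the form $G=\sqrt\om\,\phi\,d\om$, where $\phi\in C^1(0,\infty)$ is positive and solves \eqref{strong} pointwise, with absolutely convergent integrals. There are absolute constants $c,C>0$ such that
\begin{equation}\label{T.origin}
c\,R^{-7/6}\le\frac1R\int_R^{2R}\phi\,d\om\le C\,R^{-7/6}\qquad\mbox{for }0<R\le1
\end{equation}
and
\begin{equation}\label{T.tail}
c\,e^{-C\om}\le\phi(\om)\le C\,e^{-c\om}\qquad\mbox{for }\om\ge1 .
\end{equation}
\end{theorem}

\begin{theorem}\label{T.2}
For every $\nu\in(1,3/2)$ there exists a condensation profile with exponent $\nu$. Every such profile has the form $G=m\delta_0+\sqrt\om\,\phi\,d\om$ with $\phi\in L^\infty_{loc}(0,\infty)$. There are constants $c,C>0$, depending only on $\nu$, such that
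\[
c\le m\le C\qquad\mbox{and}\qquad\sup_{R>0}\int_R^{2R}\phi\,d\om\le C .
\]
In particular, the condensate is $g(t,\{0\})=m\big((2\nu-2)t\big)^{(3-2\nu)/(4\nu-4)}>0$.
\end{theorem}

\begin{remark}
By \eqref{T.origin}, no finite-energy profile is bounded or has the thermal behavior $\om^{-1}$ at the origin. We expect $\om^{7/6}\phi(\om)$ to converge as $\om\to0$, but we only prove the averaged bounds. We do not prove uniqueness or stability of the profiles. Nor do we construct the self-similar solution before the blow-up time, which should select $\nu$. Theorem \ref{T.2} covers the whole range $1<\nu<3/2$.
\end{remark}

\section{The flux}

We first rewrite \eqref{profile} as an identity for a nonnegative cubic form. For $R>0$ let $k_R=\Delta_{(R-\cdot)_+}$, that is
\begin{equation}\label{kernel}
k_R=\frac{(d-|R-z|)_+}{\sqrt{yz}}+\sqrt{\frac{w_+}{xyz}}\;\min(R-w,\,z-y,\,z-R)_+\ \ge0,
\end{equation}
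and let $J_G(R)=\int k_R\,d\mu_G$. Since $\Delta_\p=0$ for affine $\p$, we have
\begin{equation}\label{QJ}
\Delta_\p=\int_0^\infty k_R\,\p''(dR),\qquad Q_G(\p)=\int_0^\infty J_G(R)\,\p''(dR).
\end{equation}
Thus $J_G'$ is the flux of mass towards the origin. We drop the index $G$ when no confusion is possible.

The kernel $k$ is homogeneous of degree zero in $(R,x,y,z)$. Hence the measure $aG(\lambda\,\cdot)$ has the cubic form $a^3J_G(\lambda R)$. We also use two properties of $\mu_G$. First, $\mu_G\le2G^{\otimes3}$. Second, if the set $X$ lies to the left of the set $Y$, then on $X\times Y\times Y$ the measure $\mu_G$ is the product of $G|_X$ with the increasing arrangement of $(G|_Y)^{\otimes2}$. Its total mass there is $G(X)G(Y)^2$.

We write $G_n\to G$ if the finite measures $(1+\om)^{-1/2}G_n$ converge narrowly on $[0,\infty)$ to $(1+\om)^{-1/2}G$. By Prokhorov's theorem, a family with $G([0,r])\le C(1+r)^a$ for some $a<1/2$ is relatively compact.

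\begin{lemma}\label{L.flux}
Let $\theta_R(\om)=\min(1,\sqrt{R/\om})$. The kernel $k_R$ vanishes for $z\le R/2$, and for $G\in\M$ we have
\begin{equation}\label{Jbound}
J_G(R)\le\Big(\int\theta_R\,dG\Big)^3 .
\end{equation}
If $G_n\to G$ and $R_n\to R>0$, then $J_{G_n}(R_n)\to J_G(R)$. In particular $J_G$ is continuous.
\end{lemma}

\begin{proof}
If the first term in \eqref{kernel} is nonzero, then $x\le z-d<R<z+d\le2z$, and its numerator is at most $\min(y,R)$. If the second is nonzero, then $0<w<R<z$ and $w\le x$. The minimum in that term is at most $\min(x,R)$, because $z-y=x-w$. Hence
\[
k_R\le2\,\theta_R(x)\,\frac{\min(y,R)}{\sqrt{yz}}\,\one_{z>R/2}\le3\,\theta_R(x)\theta_R(y)\theta_R(z),
\]
which gives \eqref{Jbound}. The two terms in \eqref{kernel} are at most $\sqrt{y/z}$ and $\sqrt{x/z}$, respectively. So $k$ is jointly continuous in $(R,x,y,z)$ for $R>0$, also at $x=0$ and $y=0$. Moreover $k_R\sqrt{(1+x)(1+y)(1+z)}$ is bounded, locally uniformly in $R$. The convergence follows.
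\end{proof}

From now on we use the notation
\[
M(R)=G((R,\infty)),\quad N(R)=G([0,R]),\quad\Psi(R)=\int_0^RN(r)\,dr,\quad M_p=\int\om^p\,dG .
\]

\begin{lemma}\label{L.identity}
A measure $G\in\M$ with $G(\{0\})=0$ and $0<M_1<\infty$ is a finite-energy profile if and only if
\begin{equation}\label{flux1}
J(R)=R\,M(R)\qquad\mbox{for all }R>0 .
\end{equation}
A measure $G\in\M$ satisfies \eqref{profile} for all $\p\in C_c^2([0,\infty))$ if and only if
\begin{equation}\label{flux2}
J(R)=\kappa\Psi(R)-R\,N(R)\qquad\mbox{for all }R>0 .
\end{equation}
\end{lemma}

\begin{proof}
For $\p\in C_c^2((0,\infty))$ we have $\int\p''RM\,dR=\int(\om\p'-\p)\,dG$. By \eqref{QJ} and right continuity, \eqref{profile} with $\kappa=0$ says that $J-RM$ is affine. This function is bounded, since $J\le M_0^3$ and $RM\le M_1$. It tends to zero as $R\to0$, by \eqref{Jbound} and $G(\{0\})=0$. So it is affine if and only if it vanishes.

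For $\p\in C_c^2([0,\infty))$ we have $\p=\int\p''(R)(R-\cdot)_+\,dR$. Hence $\int\p\,dG=\int\p''\Psi\,dR$ and $\int\om\p'\,dG=\int\p''(\Psi-RN)\,dR$. Since $\p''$ is an arbitrary element of $C_c([0,\infty))$, the second claim follows.
\end{proof}

\section{The upper bound}

In Sections 3--5 the letters $c$ and $C$ denote positive absolute constants.

\subsection{A bound on averages}

The following lemma takes the place of \cite[Lemma 2.1]{NV}. Its monotonicity assumption is supplied by \eqref{flux1}.

\begin{lemma}\label{L.average}
Let $\eta=1/64$, $G\in\M$ and $R>0$. Assume that $G((0,R))>0$ and that $J(r)/r$ is nonincreasing on $[R/2,2R]$. Then
\[
G\big([(1+\eta)R,(1+2\eta)R)\big)^3\le C\,J(R).
\]
\end{lemma}

\begin{proof}
By homogeneity we may take $R=1$. For $j\ge0$ we set
\[
I_j=[1+j\eta,1+(j+1)\eta),\qquad F_j=\int_{I_j}\om^{-1/2}\,dG,
\]
and
\[
b=G([0,1)),\qquad S=\sum_{j\ge0}F_j^2,\qquad S'=\sum_{j\ge4}F_j^2,\qquad\Lambda=J(1).
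\]
These quantities are finite, and $J\le2\Lambda$ on $[1,2]$. We have to show that $F_1^3\le C\Lambda$.

We first keep only two families of collisions in $J$. If $x<1$ and $y,z\in I_1$, then $d-|r-z|\ge\eta/2$ at $r=1+\frac32\eta$. If $x\in I_1$ and $y,z\in I_j$ with $j\ge4$, then $d-|r-z|=r-x-(z-y)\ge\eta$ at $r=1+4\eta$. The first term in \eqref{kernel} therefore gives
\begin{equation}\label{av1}
b\,F_1^2\le C\Lambda\qquad\mbox{and}\qquad F_1\,S'\le C\Lambda .
\end{equation}
These bounds still allow a tall isolated peak in $I_1$. To exclude it we prove that
\begin{equation}\label{av2}
S\le C\,(S'+b^2).
\end{equation}

Let $\p(\om)=\min(\om,1-\om)_+$ and $V=\int\p\,dG$. By assumption $V>0$ and
\begin{equation}\label{av3}
\int\Delta_\p\,d\mu_G=J(1)-2J(1/2)\le0 .
\end{equation}
We note that
\begin{equation}\label{av4}
\p(v+\sigma)+\p(v-\sigma)-2\p(v)\ge-8\sigma\,\p(v)\qquad\mbox{for }v\ge\tfrac14,\ 0\le\sigma\le v .
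\end{equation}
Indeed, if $v\le3/4$, the left side is at least $-2\sigma$, and $\p(v)\ge1/4$. If $v>3/4$ and $\sigma\le1/4$, it is nonnegative by convexity. If $\sigma>1/4$, it is at least $-2\p(v)$.

We now split the integral in \eqref{av3} into three regions. In the region $x\ge1$ we have $\p(x)=\p(y)=\p(z)=0$, so that $\Delta_\p\ge0$.

In the region $x<1\le y$ we put $\sigma=z-y$. Then
\[
\sqrt{yz}\,\Delta_\p=\p(x+\sigma)+\sqrt{1-\sigma/x}\,\big(\p(x-\sigma)-\p(x)\big),
\]
where the last term is present only for $\sigma<x$. This expression is always at least $-\p(x)\one_{\sigma<1}$. We claim that it is at least $\p(x)/4$ when $\sigma\le1/16$. For $x\le1/4$ it is at least $(x+\sigma)-\sigma=\p(x)$. For $x>1/4$ we have $\sigma/x\le1/4$, and by \eqref{av4} it is at least
\[
\sqrt{1-\sigma/x}\,\big(\p(x+\sigma)+\p(x-\sigma)-\p(x)\big)\ge\tfrac{\sqrt3}{2}\,(1-8\sigma)\,\p(x)\ge\tfrac14\p(x).
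\]
Pairs $y,z$ in the same interval $I_j$ have $\sigma\le1/16$, and their total weight is $S$. Pairs with $1/16<\sigma<1$ have $z\in I_j$ with $j\ge4$ and $y\in I_i$ with $j-64\le i\le j$. By the Cauchy--Schwarz inequality their total weight is at most $C\sqrt{SS'}$. So this region contributes at least
\[
V\big(\tfrac14S-C\sqrt{SS'}\big).
\]

It remains to consider $y<1$. The first term in \eqref{Delta} vanishes if $z\le1/4$, since $\p$ is linear on $[0,1/2]$. Otherwise, by \eqref{av4}, it is at least $-8d\,\p(z)/\sqrt{yz}\ge-8\p(z)$. The second term vanishes unless $1/2<z<x+y$. In that case $y>1/4$ and $z<2$, so the term is at least $-3(\p(x)+\p(y))$. Hence
\[
\Delta_\p\ge-8\big(\p(x)+\p(y)+\p(z)\big)\one_{z<2}.
\]
As $G([0,2))\le b+C\sqrt S$, this region contributes at least $-CVb\,(b+\sqrt S)$.

We insert these estimates into \eqref{av3} and divide by $V$. This yields
\[
S\le C\sqrt S\,\big(\sqrt{S'}+b\big)+Cb^2,
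\]
and \eqref{av2} follows. Since $F_1^2\le S$, the bounds \eqref{av1} and \eqref{av2} give $F_1^6\le C(\Lambda F_1^3+\Lambda^2)$, that is $F_1^3\le C\Lambda$.
\end{proof}

\subsection{Consequences}

We can cover $[R,2R]$ by a bounded number of the intervals in Lemma \ref{L.average}, with base points in $[R/(1+\eta),2R]$. This gives the following statement.

\begin{lemma}\label{L.dyadic}
Let $G\in\M$ and $r_0>0$. Assume that $G((0,2r_0))>0$, and that $J(r)/r$ is nonincreasing and bounded by $\Lambda$ on $[r_0,\infty)$. Then
\[
G([R,2R])\le C(\Lambda R)^{1/3}\qquad\mbox{for all }R\ge3r_0 .
\]
\end{lemma}

For large frequencies we use an induction on moments, in the manner of \cite{Bo}.

\begin{lemma}\label{L.moments}
For every $G\in\M$ and every integer $p\ge2$,
\[
0\le Q_G(\om^p)\le8M_0\sum_{j=2}^p\binom pjM_{j-1}M_{p-j}.
\]
\end{lemma}

\begin{proof}
The first numerator in \eqref{Delta} is at most $2\sum_{j\ge2}\binom pjy^jz^{p-j}$. If $w>0$, the minimum in \eqref{kernel} is positive only for $R\in(w,z)$, and its integral over this interval is $(z-x)(z-y)\le y^2$. So $z^p+w^p-x^p-y^p\le p(p-1)z^{p-2}y^2$. With $w\le x$ and $\sqrt{yz}\ge y$ we obtain
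\[
0\le\Delta_{\om^p}\le4\sum_{j=2}^p\binom pjy^{j-1}z^{p-j}.
\]
The claim follows from $\mu_G\le2G^{\otimes3}$.
\end{proof}

Let $\mathcal P$ be the set of finite-energy profiles with $M_1=1$.

\begin{lemma}\label{L.upper}
Every $G\in\mathcal P$ satisfies $c\le M_0\le C$ and
\begin{equation}\label{upper}
N(R)\le CR^{1/3},\qquad M(R)\le Ce^{-cR}\qquad\mbox{for all }R>0 .
\end{equation}
\end{lemma}

\begin{proof}
If $G([0,r))=0$ for some $r>0$, then \eqref{Jbound} gives $J(R)=O(R^{3/2})$ as $R\to0$. This is impossible, because $J(R)/R\to M_0>0$ by \eqref{flux1}. Hence Lemma \ref{L.dyadic} applies for every $r_0$, with $\Lambda=M_0$. Summing over dyadic intervals we get $N(R)\le C(M_0R)^{1/3}$. Since $M(1)\le M_1=1$, it follows that
\[
M_0\le CM_0^{1/3}+1 .
\]
Thus $M_0\le C$, and the first bound in \eqref{upper} holds.

Next we multiply \eqref{flux1} by $p(p-1)R^{p-2}$ and integrate. All integrands are nonnegative, so $(p-1)M_p=Q_G(\om^p)$ in $[0,\infty]$. For $p=2$, Lemma \ref{L.moments} gives $M_2\le8M_0^2$. Hence $1\le M_0M_2\le8M_0^3$, and $M_0\ge1/2$.

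Let $K=8M_0^2$. The bound $M_p\le M_0K^pp!$ holds for $p=0$ and $p=1$. If it holds up to $p-1$, then
\[
(p-1)M_p\le8M_0^3K^{p-1}p!\sum_{j=2}^p\frac1j\le(p-1)M_0K^pp!\,.
\]
So it holds for all $p$. Therefore $\int e^{\om/(2K)}\,dG\le2M_0$, which is the second bound.
\end{proof}

\section{The lower bound}

In this section we prove the remaining properties of the profiles in Theorem \ref{T.1}.

\subsection{A regularity result}

\begin{lemma}\label{L.regular}
Every $G\in\mathcal P$ has the form $\sqrt\om\,\phi\,d\om$, where $\phi\in C^1(0,\infty)$ is positive and solves \eqref{strong} with absolutely convergent integrals. Moreover
\begin{equation}\label{pointwise}
c\,M(R)\le R^{3/2}\phi(R)\le C\,M(R/2)\qquad\mbox{for }R\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{upper} we have $B:=\big(\int\om^{-1/4}\,dG\big)^2\le C$. The function $R\mapsto k_R$ is Lipschitz, with
\[
|\partial_Rk_R|\le2(yz)^{-1/2}\one_{z\ge R/2}\le CR^{-1/2}(xy)^{-1/4}.
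\]
So $J$ is locally Lipschitz and $|J'(R)|\le CR^{-1/2}$. By \eqref{flux1}, $G$ has the density $\sqrt\om\,\phi=-(J/\om)'$. In particular $\phi$ is bounded on $[r,\infty)$ for every $r>0$.

We write $\sqrt\om\,\mathcal C(\phi)=\Gamma+(a_+-a_-)\phi$, where
\begin{gather*}
\Gamma=2\iint_{\om_3<\om_4}\Phi\,\phi_2\phi_3\phi_4\,d\om_2\,d\om_3,\\
a_+=\iint\Phi\,\phi_3\phi_4\,d\om_3\,d\om_4,\qquad a_-=2\iint\Phi\,\phi_2\phi_3\,d\om_2\,d\om_3 .
\end{gather*}
Since $\Phi\le(\om_i\om_j)^{1/4}$, the functions $a_\pm$ are continuous and at most $2B$. In the integral $\Gamma$ we have $\om_4\ge\om_1/2$, so $\Gamma(\om_1)\le2B\sup_{[\om_1/2,\infty)}\phi$. This justifies \eqref{weak}. Thus \eqref{strong} holds in the sense of distributions, with a locally bounded right side, and $\phi$ is continuous. By dominated convergence $\Gamma$ is then continuous. Hence $\phi\in C^1(0,\infty)$ and \eqref{strong} holds pointwise.

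The equation gives $(\om^{5/2}\phi)'\le2B\om\phi$. Therefore
\begin{equation}\label{monotone}
\om^{5/2}\phi(\om)\,e^{4B/\sqrt\om}\quad\mbox{is nonincreasing}.
\end{equation}
Inserting this into $M(R)=\int_R^\infty\om^{-2}\,\om^{5/2}\phi\,d\om$, and into the same integral over $(R/2,R)$, we obtain \eqref{pointwise}.

By \eqref{monotone} the set $\{\phi>0\}$ is an interval $(0,\om_0)$. If $\om_0$ were finite, triples with $x$ small and $y,z$ close to $\om_0$ would give $J(\om_0)>0$, whereas $M(\om_0)=0$. This contradicts \eqref{flux1}.
\end{proof}

Together with Lemma \ref{L.upper}, this proves the upper bounds in \eqref{T.origin} and \eqref{T.tail}.

\subsection{Solutions with constant flux}

At small frequencies a profile is close to a steady state with constant flux. Such a state cannot have gaps.

\begin{lemma}\label{L.gap}
Let $G\in\M$ satisfy $G(\{0\})=0$ and $J(R)=qR$ for all $R>0$, with $q>0$. Then $G(U)>0$ for every nonempty open interval $U\subset(0,\infty)$.
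\end{lemma}

\begin{proof}
As in the proof of Lemma \ref{L.upper}, we have $G((0,r))>0$ for all $r>0$. If the claim fails, there are thus a point $v>0$ in the support of $G$ and $\varepsilon\in(0,v)$ such that $G((v,v+\varepsilon))=0$. Choose a nonnegative $\p\in C_c^2((0,\infty))$ with $\{\p>0\}=(v,v+\varepsilon)$.

On the support of $\mu_G$ we have $\p(x)=\p(y)=\p(z)=0$, and hence $\Delta_\p\ge\p(z+d)/\sqrt{yz}\ge0$ for $y>0$. The support of $G$ contains points $0<x<y<\varepsilon$, and $\p(z+d)>0$ near the triple $(x,y,v)$. So $Q_G(\p)>0$. But $Q_G(\p)=q\int R\,\p''(R)\,dR=0$ by \eqref{QJ}.
\end{proof}

\subsection{Consequences}

Consider a sequence $G_n$ with
\begin{equation}\label{compact}
G_n([0,R])\le CR^{1/3}\ \mbox{ for all }R>0,\qquad\int\om\,dG_n=1,\qquad\int\om^2\,dG_n\le C .
\end{equation}
A subsequence converges to a measure $G$ with $G(\{0\})=0$ and energy one. Along it, $G_n((R_n,\infty))\to G((R,\infty))$ whenever $R_n\to R>0$ and $R$ is not an atom of $G$. By Lemma \ref{L.flux} the identity \eqref{flux1} passes to the limit at these points, and then everywhere by right continuity.

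It follows from Lemma \ref{L.upper} that $\mathcal P$ is compact. Since all its elements have positive densities,
\begin{equation}\label{open}
\inf_{G\in\mathcal P}G(U)>0\qquad\mbox{for every nonempty open interval }U\subset(0,\infty).
\end{equation}

\begin{lemma}\label{L.lower}
Every $G\in\mathcal P$ satisfies the lower bounds in \eqref{T.origin} and \eqref{T.tail}.
\end{lemma}

\begin{proof}
If the lower bound in \eqref{T.origin} fails, there are $G_n\in\mathcal P$ and $R_n\in(0,1]$ with $R_n^{-1/3}G_n((R_n,2R_n))\to0$. By \eqref{open} we must have $R_n\to0$. The measures $\hat G_n=R_n^{-1/3}G_n(R_n\,\cdot)$ satisfy $\hat G_n([0,r])\le Cr^{1/3}$ for all $r>0$. So a subsequence converges to some $\hat G\in\M$ with $\hat G(\{0\})=0$ and $\hat G((1,2))=0$.

We may assume that the total masses of the $G_n$ converge, to some $q\ge1/2$. By \eqref{flux1} and \eqref{upper},
\[
J_{\hat G_n}(r)=r\,G_n((R_nr,\infty))\to qr .
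\]
Hence $J_{\hat G}(r)=qr$, in contradiction to Lemma \ref{L.gap}.

For the tail, let $R\ge4$. If $x<1$ and $y,z\in(R/2+1,R]$, then $d-|R-z|=y+z-x-R\ge1$. With \eqref{flux1} and \eqref{open} this gives
\[
R\,M(R)\ge\frac cR\,\big(M(R/2+1)-M(R)\big)^2 .
\]
As $M\le C$, it follows that $M(R/2+1)\le CR\sqrt{M(R)}$. The numbers $l_j=-\log M(2+2^j)$ therefore satisfy $l_{j+1}\le2l_j+C(j+1)$, and $l_0\le C$ by \eqref{open}. So $l_j\le C2^j$, and $M(R)\ge e^{-CR}$ for $R\ge1$. Now \eqref{pointwise} gives the lower bound in \eqref{T.tail}.
\end{proof}

\section{Existence}

To finish the proof of Theorem \ref{T.1} we show that $\mathcal P$ is not empty. As Fournier and Lauren\c cot \cite{FL} did for coagulation, we start from equilibria of a finite system. We choose the system so that \eqref{flux1} holds exactly on a lattice.

We use the following standard consequence of Brouwer's theorem: if the flow of a locally Lipschitz vector field leaves a nonempty compact convex subset of $\mathbb R^L$ positively invariant, then the field has a zero in this set.

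\begin{lemma}\label{L.existence}
There exists a finite-energy profile with energy one.
\end{lemma}

\begin{proof}
Let $n\ge6$ and $h=1/n$. We consider measures $G=\sum_{i=1}^{2n^2}G_i\delta_{ih}$ and denote by $\tilde G$ the restriction of $G$ to $[0,n]$. Then $Q_{\tilde G}(\p)$ involves only the values $\p^{(i)}=\p(ih)$ with $1\le i\le2n^2$. We define a polynomial system of ordinary differential equations by requiring, for all $\p$,
\begin{equation}\label{ode1}
\begin{split}
\frac d{d\tau}\int\p\,dG=Q_{\tilde G}(\p)&+\sum_{i\ge2}\big(i\,\p^{(i-1)}-(i-1)\,\p^{(i)}\big)G_i\\
&+h^{-1/3}\big(\tfrac12\p^{(2)}-\p^{(1)}\big)G_1 .
\end{split}
\end{equation}
The sum discretizes $\int(\p-\om\p')\,dG$. The last term absorbs mass at the lowest site without changing the energy.

Every negative term in the equation for $G_i$ contains the factor $G_i$. The right side of \eqref{ode1} vanishes for $\p=\om$. Hence the simplex $\{G_i\ge0,\ \int\om\,dG=1\}$ is positively invariant and contains an equilibrium $G$. We put $\Lambda=M(h)$.

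We test the equilibrium with $\p=\min(\om,R)$, where $R\in h\mathbb N$. For $R=h$ this function is constant on the lattice, so $Q_{\tilde G}(\p)=0$. In general $Q_{\tilde G}(\p)=-J_{\tilde G}(R)$. We obtain
\begin{equation}\label{lattice}
G_1=2h^{1/3}\Lambda,\qquad J_{\tilde G}(R)=R\,M(R)\quad\mbox{for }R=2h,3h,\dots
\end{equation}
In particular $\Lambda>0$ and $G_1>0$, since $G\neq0$.

The function $J_{\tilde G}$ is affine between lattice points. So $J_{\tilde G}(r)/r$ is monotone on each cell, and by \eqref{lattice} it is nonincreasing and at most $\Lambda$ on $[2h,\infty)$. Lemma \ref{L.dyadic} with $r_0=2h$ gives
\[
\tilde G([R,2R])\le C(\Lambda R)^{1/3}\qquad\mbox{for }R\ge6h .
\]
For $2\le i\le5$ we use $k_{ih}(h,ih,ih)=(i-1)/i\ge1/2$. It gives $\frac12G_1G_i^2\le J_{\tilde G}(ih)\le5h\Lambda$, and hence $G_i\le Ch^{1/3}$ by \eqref{lattice}.

Summing these bounds, and using $M(1)\le1$, we find $\Lambda\le C\Lambda^{1/3}+C$. So $\Lambda\le C$, then $G_1\le Ch^{1/3}$, and $N(R)\le CR^{1/3}$ for all $R>0$. Finally, the choice $\p=\om^2$ and Lemma \ref{L.moments} give
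\[
M_2=h+2h^2\Lambda+Q_{\tilde G}(\om^2)\le C .
\]

Thus the equilibria satisfy \eqref{compact}, uniformly in $n$. Along a subsequence, they and their restrictions converge to the same measure, which has energy one and no atom at the origin. We pass to the limit in \eqref{lattice} along lattice points $R_n\to R$, as explained after \eqref{compact}. The limit satisfies \eqref{flux1}, so it belongs to $\mathcal P$.
\end{proof}

\section{The condensate}

We now prove Theorem \ref{T.2}. Let $\kappa=5/2-\nu\in(1,3/2)$. In this section constants may depend on $\nu$. We set
\[
u(R)=R^{-\kappa}\Psi(R),\qquad D(R)=\kappa\Psi(R)-R\,N(R),
\]
so that $u'=-R^{-\kappa-1}D$ almost everywhere. Equation \eqref{flux2} reads $D=J$. For its solutions $u$ is nonincreasing and has a limit $u_\infty$ at infinity.

By \eqref{ansatz} we have $\int(R-\om)_+\,dg(t)=R^\kappa u(R/s)$, which tends to $u_\infty R^\kappa$ as $t\to0$. Pointwise convergence of these convex functions is equivalent to vague convergence of $g(t)$. So a solution of \eqref{flux2} is a condensation profile if and only if
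\begin{equation}\label{uinf}
u_\infty=\frac1{\kappa(\kappa-1)} .
\end{equation}
The scaling \eqref{scaling} multiplies $u_\infty$ by $\lambda^{\kappa-3/2}$. It therefore suffices to find a solution with $u_\infty>0$. A similar normalization of the tail is used for coagulation in \cite{NV2}.

\subsection{A growth estimate}

\begin{lemma}\label{L.growth}
Let $G\in\M$ satisfy $D\ge0$ on $(0,\infty)$. Then $u$ is nonincreasing and
\begin{equation}\label{growth1}
N(R)\le\kappa\,u(R)R^{\kappa-1},\qquad\int\theta_R\,dG\le C\,u(R)R^{\kappa-1}.
\end{equation}
If in addition $u(\ell)>0$ and $D(R)\le C_1u(R)^3R^{3\kappa-3}$ on $[1,\ell]$, then
\begin{equation}\label{growth2}
u(R)^{-2}\ge u(\ell)^{-2}-\frac{2C_1}{3-2\kappa}\,R^{2\kappa-3}\qquad\mbox{for }1\le R\le\ell .
\end{equation}
\end{lemma}

\begin{proof}
The first bound restates $D\ge0$. For the second we write
\[
\int\theta_R\,dG=\tfrac12\sqrt R\int_R^\infty N(r)\,r^{-3/2}\,dr
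\]
and use $N(r)\le\kappa u(R)r^{\kappa-1}$ for $r\ge R$, together with $\kappa<3/2$. Finally, \eqref{growth2} follows by integrating $(u^{-2})'=2u^{-3}R^{-\kappa-1}D\le2C_1R^{2\kappa-4}$.
\end{proof}

\subsection{Construction of a profile}

\begin{lemma}\label{L.existence2}
There exists a condensation profile with exponent $\nu$.
\end{lemma}

\begin{proof}
Let $h=1/n$ and $\ell=2n$. We now include the origin, so that $G=\sum_{i=0}^{2n^2}G_i\delta_{ih}$. With $\tilde G$ and $\p^{(i)}$ as before, we consider
\[
\frac d{d\tau}\int\p\,dG=Q_{\tilde G}(\p)+\sum_{i\ge1}i\big(\p^{(i-1)}-\p^{(i)}\big)G_i+(\kappa-1)\Big(\ell^{\kappa-1}\p(\ell)-\int\p\,dG\Big).
\]
The simplex $\{G_i\ge0,\ \sum G_i=\ell^{\kappa-1}\}$ is positively invariant, so it contains an equilibrium $G$. Testing with $(R-\om)_+$ gives
\begin{equation}\label{lattice2}
D(R)=J_{\tilde G}(R)\qquad\mbox{for }R=h,2h,\dots,\ell .
\end{equation}
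We have $D(0)=0$. On each cell $[ih,(i+1)h)$, and on $[\ell,\infty)$, the function $D$ is affine with slope $(\kappa-1)N\ge0$. Hence $D\ge0$ everywhere. Since $J_{\tilde G}(\ell)=0$, we also have $u(\ell)=1/\kappa$. So $u\ge1/\kappa$ on $(0,\ell]$.

For $R\in[1,\ell]$, the bounds \eqref{lattice2}, \eqref{Jbound} and \eqref{growth1} yield
\[
D(R)\le\Big(\int\theta_R\,dG\Big)^3+h\,N(R)\le C\,u(R)^3R^{3\kappa-3}.
\]
As $u(\ell)^{-2}=\kappa^2>1$, we deduce from \eqref{growth2} that $u(R_0)\le1$ for some $R_0$ independent of $n$, provided $n$ is large. Thus $N(R)\le\kappa R^{\kappa-1}$ for all $R\ge R_0$.

Since $\kappa-1<1/2$, a subsequence of the equilibria and of their restrictions converges in $\M$. By Lemma \ref{L.flux} and \eqref{lattice2}, the limit satisfies \eqref{flux2} outside its atoms, and hence everywhere by right continuity. It has $u\ge1/\kappa$ on $(0,\infty)$, so $u_\infty>0$.
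\end{proof}

\subsection{Consequences}

The averaging argument of \cite{NV} now forces a Dirac mass to appear.

\begin{lemma}\label{L.condensate}
Every condensation profile satisfies $G([R,2R])\le C\sqrt R$ for all $R>0$, and $c\le G(\{0\})\le C$.
\end{lemma}

\begin{proof}
We integrate $J$ over $(0,4R)$ and keep only the triples with $x\le R/2$ and $y,z\in[R,2R]$. For these, $\int_0^{4R}k_r\,dr\ge d^2/\sqrt{yz}\ge R/8$. On the other hand $J\le\kappa\Psi$, and $\Psi(4R)\le8^\kappa\Psi(R/2)$ because $u$ is nonincreasing. Hence
\[
\frac R8\,N(R/2)\,G([R,2R])^2\le\int_0^{4R}J\,dr\le CR\,\Psi(R/2)\le CR^2N(R/2).
\]
We may divide by $N(R/2)$, since $N(r)\ge\Psi(r)/r\ge u_\infty r^{\kappa-1}>0$. This gives the first claim. Summing it over dyadic intervals we find
\[
u_\infty R^{\kappa-1}\le N(R)\le G(\{0\})+C\sqrt R .
\]
Since $\kappa-1<1/2$, a sufficiently small $R=R(\nu)$ gives $G(\{0\})\ge c$.

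By \eqref{Jbound} and \eqref{growth1}, the estimate \eqref{growth2} holds for every $\ell$. Letting $\ell\to\infty$ and using \eqref{uinf}, we obtain $u(R_1)\le2u_\infty$ for some $R_1=R_1(\nu)$. So $G(\{0\})\le N(R_1)\le C$.
\end{proof}

The next lemma completes the proof of Theorem \ref{T.2}.

\begin{lemma}
Every condensation profile has a locally bounded density on $(0,\infty)$.
\end{lemma}

\begin{proof}
We show that $J$ is Lipschitz on each interval $[r_1,r_2]\subset(0,\infty)$. By \eqref{flux2} the same is then true for $N$. Constants in this proof may depend on $r_1$, $r_2$ and $G$.

For triples with $y\ge r_1/4$ we have $|\partial_Rk_R|\le2\theta_{r_2}(x)(yz)^{-1/2}$. This bound is integrable, so these triples contribute a Lipschitz function.

For $y<r_1/4$ only the first term in \eqref{kernel} is present, and it vanishes unless $3r_1/4\le z\le r_2+r_1/4$. For $R,R'\in[r_1,r_2]$ we then have
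\[
|k_R-k_{R'}|\le\frac{\min(y,|R-R'|)}{\sqrt{yz}}\le C|R-R'|^{1/2}.
\]
Hence $J$ is locally H\"older continuous with exponent $1/2$ on $(0,\infty)$, and by \eqref{flux2} so is $N$. In particular $G([R-y,R+y])\le C\sqrt y$ for $y<r_1/4$.

We return to the triples with $y<r_1/4$, for which $|\partial_Rk_R|\le(yz)^{-1/2}\one_{|R-z|\le y}$. The integral of this bound in $z$ is at most $C$, uniformly in $y$ and $R$. The remaining integration in $x$ and $y$ is over a set of finite mass. So these triples also contribute a Lipschitz function.
\end{proof}

\end{document}
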